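\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fL}{\mathfrak L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Residually $p$ Moufang loops]{Residually $p$ Moufang loops are built from groups and octonions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The octonions are essentially the only source of nonassociativity in
alternative rings. We prove the corresponding theorem for residually $p$
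Moufang loops, $p>3$: modulo a locally nilpotent normal subloop, such a
loop is a subdirect product of a group and of loops of octonions over fields.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{loop} is a set $L$ with a binary operation and an identity element,
in which all the maps $y\mapsto xy$ and $y\mapsto yx$ are bijective. It is
\emph{Moufang} if it satisfies
\begin{equation}
x(y\cdot xz)=(xy\cdot x)z.
\end{equation}
Any two elements of a Moufang loop generate a group; for this and other basic
facts see \cite{bruck}. Apart from groups, the standard examples come from the
octonions. They include the sphere $S^7$ and, for each field $k$, the
\emph{Paige loop} $M(k)$ of split octonions of norm $1$ over $k$, taken modulo
$\pm1$.

In what other ways can a Moufang loop fail to be associative? Kinyon, Kunen
and Phillips \cite{kkp} proved that the diassociative loops whose inner
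mappings are automorphisms are Moufang. They are precisely the Moufang loops
which are commutative of exponent three modulo the nucleus. By the
Bruck--Slaby theorem \cite{bruck}, the quotient is locally nilpotent. Thus
there is a second, locally nilpotent, kind of nonassociativity, and one would
like to know whether there is a third.

For alternative rings there is not. Bruck and Kleinfeld \cite{bk} and
Skornyakov \cite{sk} showed that an alternative division ring is associative
or an octonion algebra, and Kleinfeld \cite{kl} extended this to simple rings
which are not nil. Filippov \cite{fil} proved the analogue for prime Malcev
algebras. For loops, Liebeck \cite{lie} showed that the nonassociative finite
simple Moufang loops are Paige loops, and J.I. Hall \cite{hall1} extended this
to locally finite simple loops. These two theorems say nothing about
$p$-loops and their limits. There the closest result is the solution of the
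restricted Burnside problem for exponent $p^n$, $p>3$, by Grishkov, Sabinina
and Zelmanov \cite{gsz}. It applies Filippov's theorem to a graded algebra
attached to the loop, and does not represent the loop itself by octonions.

Call a loop \emph{residually $p$} if its homomorphisms onto finite loops of
$p$-power order separate its elements. For any loop $L$, let $K(L)$ be the
intersection of the kernels of all homomorphisms from $L$ into groups and into
Paige loops over algebraically closed fields. Then $L/K(L)$ is a subdirect
product of a group and of subloops of Paige loops. We shall prove:

\begin{theorem}\label{thm:main}
Let $p$ be an odd prime and let $L$ be a residually $p$ Moufang loop. Then any
two elements of $K(L)$ generate a nilpotent group. If $p>3$, then $K(L)$ is
locally nilpotent.
\end{theorem}

A first consequence is an analogue of Kleinfeld's theorem. Call a loop
\emph{prime} if any two nontrivial normal subloops intersect nontrivially.

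\begin{corollary}\label{cor:prime}
Let $p>3$, and let $L$ be a prime residually $p$ Moufang loop with no
nontrivial locally nilpotent normal subloop. Then $L$ is a group or a subloop
of a Paige loop.
\end{corollary}

\begin{proof}
Here $K(L)=1$. The normal closures of finitely many nonidentity elements have
a nonidentity element in common. Hence some homomorphism into a group or a
Paige loop kills none of them. Therefore $L$ embeds in an ultraproduct of
groups or of Paige loops, and this is again a group or a Paige loop.
\end{proof}

A second consequence concerns free Moufang loops. Let $F_m$ be the free
Moufang loop of rank $m$. Let $O_m$ be its quotient by the laws of $S^7$, that
is, the loop generated by $m$ generic unit octonions.

\begin{corollary}\label{cor:free}
Let $p>3$. In any residually $p$ Moufang loop, the values of the laws of $S^7$
generate a locally nilpotent subloop. The largest residually $p$ quotient of
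$F_m$ is an extension of a locally nilpotent loop by $O_m$.
\end{corollary}

\begin{proof}
Loop words are polynomial maps over $\ZZ$ on the split octonions of norm $1$.
Since $S^7$ is Zariski dense in the complex quadric, a law of $S^7$ is a
polynomial identity, and so holds in every $M(k)$. It holds in every group
because $S^3$ contains free groups. So its values lie in $K(L)$. The norm $1$
octonions over $\ZZ_p$ which are congruent to $1$ modulo $p$ form a Zariski
dense pro-$p$ loop. It has the same laws as $S^7$, so $O_m$ is residually $p$.
\end{proof}

The proof uses groups with triality \cite{glaub,doro}. Let $S$ be the
symmetric group with transpositions $\sigma_1,\sigma_2,\sigma_3$, and let
$\rho\in S$ have order $3$ with $\sigma_1^\rho=\sigma_2$. Suppose $S$ acts on
a group $G$, and put $\Gamma=G\rtimes S$. The $G$-conjugates of $\sigma_i$ are
the \emph{lines of class $i$}. We say that $G$ has \emph{triality} if
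$(ab)^3=1$ for all lines $a,b$ of different classes. Then
\[
U(G)=\{g^{-1}g^{\sigma_1}:g\in G\},\qquad u\cdot v=u^{-\rho}vu^{-\rho^2},
\]
is a Moufang loop, and every Moufang loop arises in this way. A right
$\Gamma$-module is a \emph{triality module} if it is annihilated by
\[
e(a,b)=(1-a)(1+ab+ba)
\]
for all lines $a,b$ of different classes. The key lemma needs no finiteness
assumption:

\begin{lemma}\label{lem:key}
Let $G=[G,S]$ be a group with triality in which every element of $U(G)$ is a
square in $U(G)$. Let $k$ be an algebraically closed field of characteristic
not $2$, with $|k|>|\Gamma|$. If $u\in U(G)$ has an eigenvalue different from
$1$ in an irreducible triality module over $k$, then $u\notin K(U(G))$.
\end{lemma}

We do not settle the case $p=2$, nor the classification of arbitrary infinite
simple Moufang loops. We also do not know whether $K(L)$ is nilpotent in
Theorem \ref{thm:main} when $L$ is finitely generated. Section \ref{sec:rem}
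comments on the hypotheses.

\section{Preliminaries}

We use the following standard facts about a group $G$ with triality; see
\cite{doro,gz1,gz2,hall2}.
\begin{enumerate}
\item[(T1)] Powers in $U(G)$ agree with powers in $G$. If $X\subseteq U(G)$,
then $X\cup X^\rho$ generates an $S$-invariant subgroup $G_0=[G_0,S]$, and
$U(G_0)$ is the subloop generated by $X$. In particular, $[G,S]$ is generated
by $U(G)\cup U(G)^\rho$. Every $S$-invariant subgroup $G_1$ satisfies
$U(G_1)=U(G)\cap G_1$.
\item[(T2)] Every finite Moufang $p$-loop is $U(G)$ for a finite $p$-group
$G$. If $G$ is nilpotent of class $c$, then $U(G)$ is nilpotent of class at
most $c$.
\item[(T3)] If $G=[G,S]$ and $N$ is a normal subloop of $U(G)$, then the normal
closure of $N$ in $\Gamma$ meets $U(G)$ in $N$.
\item[(T4)] Let $k$ be algebraically closed of characteristic not $2$. The
simple Lie algebra of type $D_4$ over $k$ has automorphism group
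$G_{\rm ad}\rtimes S$, where $G_{\rm ad}$ is the adjoint group and $S$ is the
group of graph automorphisms \cite{st}. The group $G_{\rm ad}$ has triality,
and $U(G_{\rm ad})=M(k)$.
\end{enumerate}
If $G=[G,S]$, then $\Gamma$ is generated by its $3|U(G)|$ lines. Since
$awa=w^a$, every element is a product of distinct lines. So $|G|$ is bounded in
terms of $|U(G)|$.

An abelian $\Gamma$-invariant section of $G$ is a triality module. Conversely,
if $V$ is a triality module, then $V\rtimes G$ has triality. Both statements
follow by expanding $(a^vb)^3$.

A \emph{translation with axis $a$} is a product $t=da$, where $d$ and $a$ are
lines of the same class. Thus $U(G)$ is the set of translations with axis
$\sigma_1$. Given a line $b$ of another class, put $c=aba$ and
\[
t_1=t,\qquad t_2=(t^c)^{-1},\qquad t_3=(t^b)^{-1}.
\]
These are commuting translations with axes $a,b,c$, and $t_1t_2t_3=1$. Each
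element of $\la a,b\ra\cong S$ permutes them as it permutes their axes, and
inverts them if it is odd. (These are the usual relations among
$u,u^\rho,u^{\rho^2}$, with $\la a,b\ra$ in place of $S$.)

\begin{lemma}\label{lem:cubic}
On any triality module,
\begin{gather}
(t_1a+t_3^{-1}c)(1-b)=1-b, \label{eq:lin}\\
(t_1-1)(t_2-1)(t_3-1)=\textstyle\sum_i(t_i-t_i^{-1})=0. \label{eq:cubic}
\end{gather}
\end{lemma}

\begin{proof}
We have $e(a,b)=(1-a-c)(1-b)$. Replacing $a$ by $t_1a$ gives \eqref{eq:lin}.
Apply \eqref{eq:lin} to $t$, $1$ and $t^{-1}$, and put $A=a(1-b)$,
$B=c(1-b)$. Then
\[
(t_1-1)A+(t_3^{-1}-1)B=0=(t_1^{-1}-1)A+(t_3-1)B.
\]
Eliminating $A$ gives $(t_3-1)(t_2-1)B=0$. Multiply on the left by $c$ to get
$m=mb$, where $m=(t_1-1)(t_3-1)$. Replacing $b$ by $t_2b$ does not change
$t_1$ or $t_3$, so also $m=mt_2b$. Hence $m(t_2-1)=0$. The first equality in
\eqref{eq:cubic} follows from $t_1t_2t_3=1$.
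\end{proof}

Let $V$ be a triality module over a field $k$. Then $\Gamma$ acts on
$\End_k(V)$ by conjugation, and we write $Y^\varphi$ for the action of an
element $\varphi$ of the group algebra. For a translation $t$, let $X(t)$ be
the operator $t-t^{-1}$. Let $\fg$ be the span of all the $X(t)$, and let
$\fm_a$ be the span of those for which $t$ has axis $a$.

\begin{lemma}\label{lem:lie}
The Lie algebra generated by $\fg$ is a triality module.
\end{lemma}

\begin{proof}
Fix a line $a$. A translation whose axis $b'$ is not in the class of $a$ is
the element $t_2$ attached to the pair $(a,b')$ and some translation $t_1$ with
axis $a$. By \eqref{eq:cubic},
\[
X(t_2)^{1-a}=X(t_2)+X(t_3)=-X(t_1).
\]
Again by \eqref{eq:cubic}, these translations suffice to span $\fg$. Hence
$\fg^{1-a}\subseteq\fm_a$. For every line $b$ of another class,
\eqref{eq:cubic} says that $1+ab+ba$ annihilates $\fm_a$. So $\fg$ is a
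triality module.

Let $\eps^2=0$. The group $G_1=(1+\eps\fg)\rtimes G$ has triality and acts on
$V[\eps]$. We claim that $V[\eps]$ is a triality module for $G_1$. Any pair of
lines of different classes is conjugate to a pair $((1+\eps X)a,b)$, where
$a,b\in\Gamma$ and $X\in\fm_a$. For this pair,
\[
e((1+\eps X)a,b)=e(a,b)-\eps(Xa+X^bc)(1-b).
\]
When $X=X(t)$, the last term vanishes by \eqref{eq:lin} for $t$ and $t^{-1}$.
This proves the claim.

Repeat the construction $n$ times, with $\eps_1,\dots,\eps_n$. The resulting
span $\fg_n$ is a triality module. It contains $\fg$, and it is invariant under
conjugation by each $1+\eps_j\fg$. So it contains
$\eps_1\cdots\eps_n[Y_0,Y_1,\dots,Y_n]$ for all $Y_j\in\fg$. Thus every
$e(a,b)$ annihilates these commutators.
\end{proof}

Let $\fL$ be the set of operators which agree, on each finite dimensional
subspace of $V$, with some element of the Lie algebra generated by $\fg$. Then
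$\fL$ is again a Lie algebra and a triality module. Every $G$-submodule of $V$
is $\fL$-invariant, and every $G$-homomorphism between such submodules
commutes with $\fL$.

\section{Proofs}

Until Lemma \ref{lem:key} is proved, we keep its hypotheses and call the
module $V$. We write $a,b,c$ for $\sigma_1,\sigma_2,\sigma_3$. If the given
eigenvalue is $-1$, choose $t\in U(G)$ with $t^2=u$; otherwise let $t=u$. Then
$t$ has an eigenvalue $\lambda$ with $\lambda^2\ne1$. It suffices to find a
homomorphism into a group or a Paige loop under which $t$ is represented by an
operator with eigenvalue $\lambda$ or $\lambda^{-1}$.

Let $\TT$ be the torus $\{(x_1,x_2,x_3):x_1x_2x_3=1\}$, whose group operation
we write additively. Its coordinate ring $C$ acts on $V$ and on $\fL$ through
$t_1,t_2,t_3$. By \eqref{eq:cubic}, both modules are annihilated by
$f=\prod(x_i-1)$. The zero set $\cC$ of $f$ is the union of the three subgroups
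$\cC_i=\{x_i=1\}$. For $\omega\in\TT$, let $V_\omega$ be the generalized weight
space. Put
\[
\al_1=(1,\lambda,\lambda^{-1}),\quad \al_2=(\lambda^{-1},1,\lambda),\quad
\al_3=(\lambda,\lambda^{-1},1),\quad \Phi=\{\pm\al_i\}.
\]
The six elements of $\Phi$ are distinct, $\al_1+\al_2+\al_3=0$, and $S$
permutes the $\al_i$. A $\lambda$-eigenvector of $t_1$ is killed by
$(t_2-1)(t_3-1)$, so it generates a finite dimensional $C$-module. After
replacing $\lambda$ by $\lambda^{-1}$ if necessary, we therefore have
$V_{\al_i}\neq0$ for all $i$.

We shall repeatedly use the following observation. If $N$ is an $a$-invariant
subspace of a triality module and $N+N\rho+N\rho^2$ is direct, then $a$ acts
trivially on $N$. Indeed, $w(1-a)(1+\rho+\rho^2)=0$ for $w\in N$. In
particular, $a$ acts trivially on $V_{\pm\al_1}$.

By Clifford's theorem, $V$ is a semisimple $G$-module, and $S$ permutes its
homogeneous components transitively. A component $N$ meeting $V_{\al_1}$ is
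$a$-invariant, so there are one or three components. Suppose there are three.
The observation, applied to each line of class $1$, shows that $U(G)$ acts
trivially on $N$. Therefore
\[
(x\cdot y)^\rho=x^{-\rho^2}y^\rho x^{-1}=x^\rho y^\rho\quad\text{on }N
\]
for $x,y\in U(G)$. So $x\mapsto x^\rho|_N$ is a homomorphism into a group, and
$t^\rho=t_2$ has the eigenvalue $\lambda$ on $N$, as required.

\emph{From now on we assume that $V$ is a direct sum of isomorphic irreducible
$G$-modules.} Every translation $s$ satisfies
\[
2(s^2-1)=X(s)^2+X(s^2),
\]
and $G$ is generated by the squares of the translations with axis $a$ or $b$.
Hence:
\begin{equation}\label{eq:sub}
\begin{minipage}{0.85\textwidth}
\emph{A nonzero subspace of $V$ invariant under $\fm_a+\fm_b$ is a
$G$-submodule, and so it meets every $V_{\al_i}$ nontrivially.}
\end{minipage}
\end{equation}

Let $\mu$ be a linear map on a tensor product of $r$ modules over $C$. The
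polynomials $\varphi$ on $\TT^r$ with $\varphi\mu=0$ form an ideal, whose zero
set we call the \emph{support} of $\mu$. The support of a sum lies in the union
of the supports.

\begin{lemma}\label{lem:motion}
Let $w\in V_{\al_1}$ and $\Psi=\{0,-\al_1,\al_2,\al_3\}$. The product map
$wC\otimes\fL\to V$ is supported in $\{\al_1\}\times\Psi$. The corresponding
statements hold for all elements of $\Phi$.
\end{lemma}

\begin{proof}
Let $F$ be the set of $v\in V$ such that, for some $n$,
\[
v(t-1)^n=0\quad\text{and}\quad v\,\fL^{(t-1)^n}=0.
\]
We first show that $F=0$. Take such a $v$, and let $Y,Z\in\fL$. In a Laurent
polynomial ring we have
\[
(yz-1)^{2n}\in\bigl((y-1)^n,(z-1)^n\bigr),\qquad
(z-1)^{3n}\in\bigl((yz-1)^n,(y-1)^n(z-1)^n\bigr).
\]
The first inclusion gives $vY(t-1)^{2n}=0$. Put $I=\fL^{(t-1)^n}$ and
$Z'=Z^{(t-1)^{3n}}$. The second inclusion gives $[Y,Z']\in I+[I,I]$, so
$vYZ'=vZ'Y+v[Y,Z']=0$. Thus $F$ is $\fL$-invariant. It does not meet
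$V_{\al_2}$, so $F=0$ by \eqref{eq:sub}.

Next, let $\mu=(1,\nu,\nu^{-1})$ with $\nu\ne1$, and let
$\gamma\in\cC\setminus\cC_1$. By inspection,
\begin{equation}\label{eq:det}
\mu+\gamma\in\cC\iff \gamma=(\nu^{-1},1,\nu)\ \text{ or }\
\gamma=(\nu,\nu^{-1},1).
\end{equation}
In particular, for a given $\gamma$ there is only one such $\mu$.

Consider the three maps on $wC\otimes\fL\otimes\fL$ which send
$v\otimes Y\otimes Z$ to the three terms of
\begin{equation}\label{eq:three}
vYZ=vZY+v[Y,Z].
\end{equation}
Let $(\al_1,\beta,\gamma)$ be in the support of the first. Since $f$
annihilates $V$ and $\fL$, the elements $\beta$, $\gamma$, $\al_1+\beta$ and
$\al_1+\beta+\gamma$ lie in $\cC$. By \eqref{eq:three}, so does
$\al_1+\gamma$ or $\beta+\gamma$. Suppose $\beta\notin\Psi$. By
\eqref{eq:det}, the elements $\al_1$, $\beta$ and $\al_1+\beta$ are then
nonzero and lie in $\cC_1$. The last of them differs from the other two. The
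uniqueness in \eqref{eq:det} now forces $\gamma\in\cC_1$.

Let $g\in C$ vanish on $\Psi$. By the Nullstellensatz, there is an $n$ such
that
\[
vY^{g^n}Z^{(t-1)^n}=0\qquad(v\in wC,\ Y,Z\in\fL).
\]
Likewise $vY^{g^n}(t-1)^n=0$ for large $n$, since $\al_1+\beta\in\cC_1$
whenever $\beta\notin\Psi$ and $\beta,\al_1+\beta\in\cC$. So
$vY^{g^n}\in F=0$. The same proof applies to $-\al_1$, and the remaining cases
follow by applying $S$.
\end{proof}

Put $V_\Phi=\sum_{\omega\in\Phi}V_\omega$. Let $\fL_\beta$ be the set of
$Y\in\fL$ with $V_\omega Y\subseteq V_{\omega+\beta}$ for all $\omega$, and put
$\fL_\Phi=\sum_{\beta\in\Phi}\fL_\beta$.

\begin{lemma}\label{lem:grading}
We have $V=V_\Phi\oplus V_0=V_\Phi+V_\Phi\fL_\Phi$ and
$\fL=\fL_\Phi\oplus\fL_0$. If $\Phi$ is regarded as a root system of type
$A_2$, these decompositions are gradings by the root lattice.
\end{lemma}

\begin{proof}
Let $V'=V_\Phi+V_\Phi\fL$. By Lemma \ref{lem:motion},
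$V'\subseteq V_\Phi\oplus V_0$. To see that $V'$ is $\fL$-invariant, it is
enough by symmetry to show $wYZ\in V'$ for $w\in V_{\al_1}$. The three maps in
\eqref{eq:three} are supported where $\beta\in\Psi$, where $\gamma\in\Psi$, and
where $\beta+\gamma\in\Psi$, respectively. Each is a combination of the other
two, so all three supports are finite.

By the Chinese remainder theorem, we may split $Y$ and $Z$ into finite sums of
elements $Y^g$, $Z^h$ which isolate one value of $\beta$ and one of $\gamma$.
So assume $wY\in V_{\al_1+\beta}$, $wZ\in V_{\al_1+\gamma}$ and
$wYZ\in V_{\al_1+\beta+\gamma}$. If $\beta\ne-\al_1$, then $wY\in V_\Phi$ and
$wYZ\in V'$. If $\gamma\neq-\al_1$, the same follows from \eqref{eq:three}.
Otherwise $wYZ\in V_{-\al_1}$. Thus $V'$ is invariant under $\fL$, hence under
$G$. It is also $S$-invariant, so $V'=V$.

Now every $Y\in\fL$ is a finite sum of homogeneous operators. On a finite
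dimensional $C$-submodule of $V$, each of them agrees with some $Y^g$, so they
lie in $\fL$. The remaining assertions follow from Lemma \ref{lem:motion},
because $\Psi$ consists exactly of the $\beta\in\Phi\cup\{0\}$ for which
$\al_1+\beta$ is a root or zero in the root lattice.
\end{proof}

The vectors of $V_0+V_{\al_1}+V_{-\al_1}$ which are killed by
$\fL_{\pm\al_2}$ and $\fL_{\pm\al_3}$ form an $\fL$-invariant subspace. So
\eqref{eq:sub} gives:
\begin{equation}\label{eq:nondeg}
\begin{minipage}{0.85\textwidth}
\emph{No nonzero vector of $V_0+V_{\al_1}+V_{-\al_1}$ is killed by both
$\fL_{\pm\al_2}$ and $\fL_{\pm\al_3}$.}
\end{minipage}
\end{equation}

Put $V^\pm=V_{\pm\al_1}$ and $P^\pm=\fL_{\pm\al_1}$. Let $N$ stand for $V$ or
$P$, where $Y\in\fL$ acts on $\fL$ by $wY=[w,Y]$. Since $a$ acts trivially on
$N^\pm$, each $w\in N^\pm$ has a unique $S$-conjugate $w_i$ of weight
$\pm\al_i$. For $w\in N^\pm$, $p\in P^\pm$ and $E\in\fL_0$, define
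$w\times p\in N^\mp$ and operators $E_i$ on $N^\pm$ by
\[
w_ip_j=(w\times p)_l\quad(\{i,j,l\}=\{1,2,3\}),\qquad w_iE=(wE_i)_i .
\]
The product $\times$ is anticommutative on $P^\pm$. By \eqref{eq:nondeg}, if
$w\in V^\pm$ and $w\times P^\pm=0$, then $w=0$. Also
\begin{equation}\label{eq:der}
(w\times p)E_l=wE_i\times p+w\times pE_j .
\end{equation}
Subtracting instances of \eqref{eq:der}, we find that each difference
$\kappa=E_i-E_j$ satisfies
\begin{equation}\label{eq:cent}
w\kappa\times p=w\times p\kappa=-(w\times p)\kappa .
\end{equation}
Let $R(p,q)$ be the operator $w\mapsto(w\times p)\times q$. If $p\in P^+$,
$q\in P^-$ and $E=[p_1,q_1]$, then the grading gives
\begin{equation}\label{eq:E}
E_2=E_3=R(p,q)\ \text{ on }N^+,\qquad E_2=E_3=-R(q,p)\ \text{ on }N^-.
\end{equation}

\begin{lemma}\label{lem:vector}
Each difference $E_i-E_j$ acts as a scalar on $V^+$ and $P^+$, and as the
opposite scalar on $V^-$ and $P^-$. For $E=[p_1,q_1]$, write $2\la p,q\ra$ for
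the scalar $E_1-E_2$ on $V^+$. Then $\la\ ,\ \ra$ is a nondegenerate pairing of
$P^+$ with $P^-$, the form $\la s,p\times r\ra$ on $P^+$ is alternating, and
\begin{equation}\label{eq:triple}
(r\times p)\times q=\la r,q\ra p-\la p,q\ra r\qquad(p,r\in P^+,\ q\in P^-).
\end{equation}
The same holds with $P^+$ and $P^-$ interchanged, and $\dim P^\pm$ is $1$ or
$3$.
\end{lemma}

\begin{proof}
Let $\cA$ be the unital algebra of operators on $V^+$ generated by the
differences and the $R(p,q)$. By \eqref{eq:cent}, each difference $\kappa$
commutes with each $R(p,q)$. For two differences $\kappa,\kappa'$ we have
\[
w\kappa\kappa'\times p=-(w\kappa\times p)\kappa'=-(w\times p\kappa)\kappa'
=w\kappa'\times p\kappa=w\kappa'\kappa\times p .
\]
So the differences are central in $\cA$.

Let $\fL'_0$ consist of the $E\in\fL_0$ with $E_1,E_2,E_3\in\cA$. It contains
the commutators $[\fL_\beta,\fL_{-\beta}]$, $\beta\in\Phi$, by \eqref{eq:E}. It
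also contains $\fL_0^{1-a}$ and $\fL_0^{1-b}$. So $\fL'=\fL_\Phi+\fL_0'$ is a
subalgebra containing $\fm_a+\fm_b$. Write $\fL'=\fn^++\fL'_0+\fn^-$, where
$\fn^+=\fL_{\al_1}+\fL_{-\al_2}+\fL_{-\al_3}$ kills $V^+$ and $\fn^-$ is its
opposite. By the Poincar\'e--Birkhoff--Witt theorem and \eqref{eq:sub}, an
$\cA$-submodule $W$ of $V^+$ generates under $\fn^-$ a $G$-submodule which
meets $V^+$ in $W$. The generators of $\cA$ are restrictions of elements of
$\fL_0$. It follows that $V^+$ is a direct sum of isomorphic irreducible
$\cA$-modules.

These modules have dimension less than $|k|$. So the differences are scalars on
$V^+$, by Schur's lemma. The same argument applies to $V^-$, and
\eqref{eq:cent} shows that the two scalars are opposite. Put
\[
P_0^\pm=\{p\in P^\pm:V^\pm\times p=0\}.
\]
By \eqref{eq:cent}, the differences act on $P^\pm/P_0^\pm$ by the same scalars
as on $V^\pm$.

Let $p,r\in P^+$ and $q\in P^-$. Since $[p_1,r_1]=0$, the element
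$[r_1,[p_1,q_1]]$ is symmetric in $p$ and $r$. By \eqref{eq:E} it is congruent
to $(r\times p)\times q+2\la p,q\ra r$ modulo $P_0^+$. This proves
\eqref{eq:triple} modulo $P^+_0$. Now apply \eqref{eq:der} to $w\times r$, with
$E=[p_1,q_1]$ and $(i,j,l)=(1,2,3)$. Writing $\bar p$ for the operator
$w\mapsto w\times p$, we get
\begin{equation}\label{eq:dkp}
\bar p\,\bar q\,\bar r+\bar r\,\bar q\,\bar p
=-\la p,q\ra\bar r-\la r,q\ra\bar p\quad\text{on }V^+ .
\end{equation}
Hence $p\in P^+_0$ implies $\la p,P^-\ra=0$. Conversely, suppose
$\la p,P^-\ra=0$. Then $\bar p\,\bar q\,\bar p=0$, and \eqref{eq:dkp} allows us
to move $\bar p$ to the right in any word. So $R(p,q)\cA R(p,q)=0$, whence
$R(p,q)=0$ for all $q$, and $p\in P_0^+$. By symmetry, $P_0^+$ and $P_0^-$ are
the two radicals of the pairing.

Apply the scalars $E_i-E_j$ to the Jacobi identity for $p_1,r_2,s_3$, where
$p,r,s\in P^+$. This gives
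\[
\la p,r\times s\ra=\la r,s\times p\ra=\la s,p\times r\ra .
\]
So the form is alternating, and $P_0^+\times P^+\subseteq P_0^-$. Likewise
$P_0^-\times P^-\subseteq P_0^+$.

We now show that $P_0^+=0$; the proof for $P_0^-$ is the same. Let
$p\in P_0^+$ and $w\in V^-$. For $r\in P^+$ and $q\in P^-$,
\[
w_1p_1r_2=w_1(p\times r)_3=0,\qquad w_1p_1q_2=w_1q_2p_1=0,
\]
and similarly with $r_3,q_3$. By \eqref{eq:nondeg}, $w_1p_1=0$. Thus the
$S$-conjugates of $P_0^\pm$ kill $V_\Phi$. So does $[p_1,q_1]$, by
\eqref{eq:E}. Therefore $p_1$ and $[\fL_\Phi,p_1]$ kill $V_\Phi$. Hence $p_1$
kills $V_\Phi+V_\Phi\fL_\Phi=V$, and $p=0$.

Finally, $P^+\ne0$ by \eqref{eq:nondeg}. Suppose $p,r\in P^+$ are independent,
and put $z=r\times p$. By \eqref{eq:triple}, the map $q\mapsto z\times q$ has
rank $2$. By the dual of \eqref{eq:triple}, its kernel is $kz$. So
$\dim P^-=3$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
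Let $\bar\fL$ be $\fL$ modulo its scalar operators, and let
$\fs\subseteq\bar\fL$ be the subalgebra generated by $\fL_\Phi$. Suppose
$E\in\fL_0$ centralizes $\fL_\Phi$. Then $E_1$ commutes with $\cA$, so it is a
scalar on $V^+$, by Schur's lemma as above. Since $V^+$ generates $V$ under
$\fL_\Phi$, the operator $E$ is a scalar. So $\bar\fL_0$ acts faithfully on
$\fL_\Phi$.

By \eqref{eq:E} and Lemma \ref{lem:vector}, the algebra $\fs$ and its
$S$-action are therefore determined by $P^\pm$, the pairing and the products
$\times$. These data are unique up to isomorphism in each dimension. Indeed, in
dimension $3$ the product on $P^+$ is given by a volume form, and
\eqref{eq:triple} then determines the product on $P^-$.

If $\dim P^+=1$, then $\fs=\mathfrak{sl}_2^{\,3}$, and $S$ permutes the
factors. If $\dim P^+=3$, then $\fs$ is of type $D_4$, and $S$ acts by graph
automorphisms. To see this, grade $D_4$ by sending the three outer simple roots
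to $\al_1,\al_2,\al_3$ and the central one to $0$. The spaces $P^\pm$ then have
dimension $3$ and are nondegenerately paired. The differences $E_i-E_j$ are
scalars, so \eqref{eq:triple} follows from the Jacobi identity as before.

The scalar $E_1-E_2$ vanishes on $[\fL_0,\fL_0]$, so the pairing is
$\fL_0$-invariant. Hence $E\in\bar\fL_0$ is determined by $E_1|_{P^+}$ and the
scalars $E_2-E_1$ and $E_3-E_1$. In dimension $3$, \eqref{eq:der} imposes the
relation
\[
\mathrm{tr}(E_1|_{P^+})+(E_2-E_1)+(E_3-E_1)=0 .
\]
So $\dim\bar\fL$ is at most $9$ or $28$ in the two cases, and $\bar\fL=\fs$.

We thus have a homomorphism $\Gamma\to\Aut(\fs)=G_{\rm ad}\rtimes S$ which is
the identity on $S$. Here $G_{\rm ad}$ is $\mathrm{PGL}_2(k)^3$ or the adjoint
group of type $D_4$, and its loop is the group $\mathrm{PGL}_2(k)$ or the Paige
loop $M(k)$. On $\fs$, the element $t$ has the eigenvalue $\lambda$. It remains
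only to show that $G$ maps into $G_{\rm ad}$.

If not, some line $d$ of class $1$ maps to a line of $G_{\rm ad}\rtimes S$ of
another class, say that of $b$. This image is conjugate to $b$ under the
centralizer of $a$. Indeed, for a translation $s$ with axis $a$, the element
$s_2s_3^{-1}$ centralizes $a$ and sends $b$ to $s_2^{-3}b$. A generic element
of either loop is a cube, so two such steps suffice.

No nonzero $Y\in\fs$ is negated by both $a$ and $b$. For its components of
weight $\pm\al_1$ and $\pm\al_2$ vanish, hence so do those of weight
$\pm\al_3$. Its component $E$ of weight $0$ has $E_1=E_2=0$ and $E_3=-E_2$.
Now $X(da)$ is negated by $a$ and $d$. So it is a scalar, and hence $0$. Thus
$(da)^2=1$ on $V$. This is impossible, since $da$ has order $3$ modulo
$G_{\rm ad}$.
\end{proof}

\begin{corollary}\label{cor:unip}
Let $G=[G,S]$ be a group with triality in which every element of $U(G)$ is a
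square in $U(G)$, and let $u\in K(U(G))$. Then $u-1$ is nilpotent on every
triality module over a field of characteristic not $2$, or over $\ZZ_{(p)}$
with $p$ odd.
\end{corollary}

\begin{proof}
Let $R$ be the quotient of $\ZZ\Gamma$ by all the $e(a,b)$, and let $k$ be as
in Lemma \ref{lem:key}. Suppose that $u-\lambda$ is not invertible in
$R\otimes k$ for some $\lambda\ne1$. The antiautomorphism
$g\mapsto ag^{-1}a$ of $R$ fixes $u$, so $u-\lambda$ lies in a maximal right
ideal. The quotient by that ideal contradicts Lemma \ref{lem:key}.

Therefore all the $(u-\lambda)^{-1}$, $\lambda\ne1$, exist. They are linearly
dependent, as $|k|>\dim(R\otimes k)$. So $u$ is algebraic, and $u-1$ is
nilpotent in $R\otimes k$. Hence $u-1$ is nilpotent in $R\otimes\mathbb Q$ and
in $R/pR$. These two facts make it nilpotent in $R\otimes\ZZ_{(p)}$.
\end{proof}

We need one more result from the literature: for $p>3$, a finite
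$d$-generated Moufang loop of exponent $p^n$ has order bounded in terms of $d$
and $p^n$ (\cite{gsz}, Theorem~1). For $d=2$ the loop is a group, and the bound
holds for all odd $p$ by Zelmanov \cite{zel}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $x_1,\dots,x_d\in K(L)$, with $d=2$ if $p=3$. We must show that these
elements generate a nilpotent subloop.

By a \emph{test} we mean a finite $p$-group $G_\nu$ with triality, a
homomorphism $L\to U(G_\nu)$, and a triality module $V_\nu$ for $G_\nu$ of
$p$-power order. Tests are closed under finite direct products. Let
$H_\nu\le G_\nu$ be generated by the images $y_1,\dots,y_{2d}$ of the $x_j$ and
their conjugates by $\rho$. By (T1) and (T2), it suffices to bound the
nilpotency class of $H_\nu$ independently of the test.

\emph{Step 1. There is an $N$ such that $(u-1)^N=0$ on $V_\nu$ for every test,
whenever $u$ is the image of some $x_j$ or lies in $U(H_\nu')$.}

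If not, choose a sequence of tests and elements $u_\nu$ with unbounded indices
of nilpotency. We may assume that the $u_\nu$ are all images of the same $x_j$,
or all lie in $U(H'_\nu)$. Put $G^*=\prod G_\nu$ and $G=[G^*,S]$. Every element
of $U(G)=\prod U(G_\nu)$ is a square, and the diagonal images of the $x_j$ lie
in $K(U(G))$.

Since $H_\nu$ is nilpotent, each element of $H'_\nu$ has the form
$\prod_{j=1}^{2d}[g_j,y_j]$ with $g_j\in H_\nu$. Each such commutator is a
product of two translations. So every element of $H_\nu$ is a product of
boundedly many translations, and $\prod H_\nu\le G$. It follows that
$u=(u_\nu)$ lies in the normal closure of $K(U(G))$ in $G\rtimes S$. By (T3),
$u\in K(U(G))$. Now Corollary \ref{cor:unip}, applied to $\bigoplus V_\nu$,
gives a contradiction.

\emph{Step 2. There is a $c$ such that, in every test, the $c$-th power of the
augmentation ideal of $H_\nu$ annihilates $V_\nu$.}

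Let $\Lambda_\nu$ be the image of $\ZZ[H_\nu S]$ in $\End(V_\nu)$. Let $q\geq N$
be a power of $p$. By Step 1, the $q$-th powers of the $y_j$ and of the
elements of $U(H_\nu')$ act trivially on $\Lambda_\nu/p\Lambda_\nu$. So the
group induced there by $H_\nu$ has a $d$-generated loop of exponent dividing
$q^2$. This loop has bounded order. Hence so does the group, and hence so does
$\Lambda_\nu/p\Lambda_\nu$.

Let $H\le\prod H_\nu$ be generated by the diagonal elements $y_j$, the product
being over all tests up to isomorphism. Let $\Lambda$ be the closed subring of
$\prod\Lambda_\nu$ generated by $HS$. Since tests are closed under finite
products, $\Lambda$ is an inverse limit of rings $\Lambda_\nu$. So
$\Lambda/p\Lambda$ is finite, and $\Lambda$ is a finitely generated
$\ZZ_p$-module.

Embed $\ZZ_p$ in $\mathbb C$, and let $W$ be a composition factor of the
$HS$-module $\Lambda\otimes\mathbb C$. The normal subgroup $H'$ acts completely
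reducibly on $W$, so its Zariski closure $B$ is reductive. By Step 1,
\[
\mathrm{tr}(g^{-1}g^{\sigma_1})=\dim W
\]
for $g\in H'$, and hence for $g\in B$. Take a maximal compact subgroup of
$B\la\sigma_1\ra$ containing $\sigma_1$. If $g$ lies in it, then
$g^{-1}g^{\sigma_1}$ is unitary, and so is the identity. By density,
$\sigma_1$ centralizes $B$.

The conjugates of $\sigma_1$ generate $HS$, so $H'$ acts on $W$ by scalars. The
$y_j$ are unipotent, and $y_i^{y_j}$ is a scalar multiple of $y_i$. So the
$y_j$ commute on $W$, and $H$ acts trivially on $W$. Thus a power of the
augmentation ideal of $H$ maps $\Lambda$ into its torsion submodule. That
submodule is finite, and $H$ acts on it as a $p$-group. This proves Step 2.

\emph{Step 3.} Fix $G_\nu$, and let $Y\le G_\nu$ be the centralizer of all the
sections $A/A'$, where $A$ is an $S$-invariant normal subgroup of $G_\nu$.
Taking $A=Y'$ gives $\gamma_3(Y)\le Y''\le\gamma_4(Y)$, so $\gamma_3(Y)=1$.
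Each $A/A'$ is a triality module, so Step 2 gives $\gamma_c(H_\nu)\le Y$.
Applying Step 2 to $Y/Y'$ and to $Y'$, we conclude that
$\gamma_{3c}(H_\nu)=1$.
\end{proof}

\section{Remarks on the Method}\label{sec:rem}

Corollary \ref{cor:unip} applies to loops which are far from residually finite.
For example, let $L$ be a simple Moufang loop in which every element is a
square. Suppose that some element of $L$ fails to be unipotent on a triality
module over a field of characteristic not $2$. Then $L$ is a group or a subloop
of a Paige loop. This corresponds to the exclusion of nil rings in \cite{kl}.
Residual finiteness is used in Theorem \ref{thm:main} to supply enough modules
and to deal with the unipotent elements.

Several ingredients have earlier models. The grading in Lemma
\ref{lem:grading} plays the part of the Peirce decomposition in Albert's work
on alternative rings with an idempotent \cite{alb}, and Lemma \ref{lem:vector}
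recovers the vector product of Zorn's vector matrices. The elements
$g-g^{-1}$ of a group algebra span the Plesken Lie algebra of \cite{ct}; we use
only those coming from translations. The cardinality argument in Corollary
\ref{cor:unip} is due to Amitsur \cite{am}. The step which makes these ideas
available for loops is Lemma \ref{lem:lie}. It attaches a Lie algebra with
triality to a module, with no filtration or analytic structure on the loop.
Lemma \ref{lem:motion} then separates the associative case from the octonion
case using a single element.

The prime $3$ is excluded from the second assertion of Theorem \ref{thm:main}
only because it is excluded in \cite{gsz}. The prime $2$ is excluded for more
serious reasons. The proofs of \eqref{eq:sub} and of Lemma \ref{lem:vector}
both divide by $2$. Moreover, the square roots in Lemma \ref{lem:key} are no
longer available, so one must expect the doubled groups $M(H,2)$ of Chein
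\cite{chein} to appear as a further family.

\end{document}
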